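\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Uniform Schauder estimates]{Uniform subelliptic Schauder estimates\\ through mollification along flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Capogna and Citti that the interior parabolic Schauder estimates of every order are stable in the Riemannian approximation of an arbitrary system of H\"ormander vector fields. The proof uses Taylor's formula along flows, a mollifier, and a Liouville theorem on one fixed nilpotent group. It needs no heat kernels, singular integrals or volume estimates. The stability of the doubling and Poincar\'e inequalities follows from the same construction.
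\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subRiemannian structure on an open set $\Om\subset\R^n$ can be described by smooth vector fields $X_1,\dots,X_m$ whose iterated commutators of length at most $s$ span $\R^n$ at every point. List these commutators as $Y_1,\dots,Y_p$, starting with the $X_i$ themselves, and let $d(i)$ be the length of $Y_i$. The Riemannian approximation of the structure is given by the frames
$$X_i^\e=\e^{d(i)-1}Y_i,\qquad i=1,\dots,p,\quad 0\le\e\le\e_0 .$$
The distance $d_\e(x,y)$ is the infimum of those $\delta$ for which $x$ and $y$ are joined by a curve $\gamma:[0,1]\to\Om$ with $\dot\gamma=\sum\beta_iX_i^\e(\gamma)$ and $\sum|\beta_i|\le\delta$. The associated equations are
\begin{equation}\label{operator}
Lw:=\p_tw-\sum_{i,j=1}^pa_{ij}(x,t)X_i^\e X_j^\e w=f,
\qquad \sum_{i,j=1}^p a_{ij}\xi_i\xi_j\ge\Lambda^{-1}|\xi|^2 ,
\end{equation}
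with real coefficients that may depend on $\e$. For $\e>0$ they are parabolic, but the constants of the classical theory degenerate as $\e\to0$.

For a fixed system of vector fields, sharp regularity goes back to Rothschild and Stein \cite{RS}, and the parabolic Schauder estimates with H\"older coefficients to Bramanti and Brandolini \cite{BB}. Estimates independent of $\e$ were obtained by Citti and Manfredini \cite{CM} and Manfredini \cite{Ma} for stationary operators, and by Capogna, Citti and Manfredini \cite{CCM} in Carnot groups. The general case is due to Capogna and Citti \cite{CC}. They prove a uniform version of the ball-box theorem of Nagel, Stein and Wainger \cite{NSW}, derive uniform Gaussian bounds through two successive liftings, and then estimate singular integrals. Representation formulas also underlie the recent global estimates of Faini \cite{Fa}. A general theory, based on quantitative scaling charts and subelliptic estimates, is developed in Street's book \cite{St}.

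{\it Our purpose is to show that the uniform Schauder estimates can be reached directly, with no information on heat kernels or on the shape of the metric balls.}

The idea can be seen in the Heisenberg group, with the frame $X_1$, $X_2$, $X_3^\e=\e[X_1,X_2]$. What degenerates as $\e\to0$ is the relation $[X_1,X_2]=\e^{-1}X_3^\e$. If we forget this relation, we are left with three vector fields which are bounded in $C^\infty$ and satisfy H\"ormander's condition uniformly. They can be compared, at every point and scale and for every $\e$, with the generators of one free nilpotent group. If the step of this group is taken much larger than $s$, the error of the comparison is so small that the supremum of the solution controls it.

To state the results, let $\tilde d_\e((x,t),(y,t'))=\max\{d_\e(x,y),|t-t'|^{1/2}\}$ and, for $U\subset\Om\times\R$,
$$\|u\|_{\al;U}=\sup_U|u|+\sup_{z\ne z'\in U}\frac{|u(z)-u(z')|}{\tilde d_\e(z,z')^\al}.$$
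For a word $I=(i_1,\dots,i_l)$, possibly empty, write $|I|=l$ and $X^\e_I=X^\e_{i_1}\cdots X^\e_{i_l}$. Derivatives are taken along flows. We write $X_I$ when all the letters are at most $m$. There are two natural norms of order $k$, the {\it full} and the {\it horizontal} one:
$$\|u\|_{k,\al;U}=\sum_{|I|\le k}\|X^\e_Iu\|_{\al;U},\qquad
\|u\|^h_{k,\al;U}=\sum_{|I|\le k}\|X_Iu\|_{\al;U}.$$
The main theorem holds for both.

\begin{thrm}\label{main}
Let $U\subset\Om\times\R$ be open and $K\subset U$ compact. Let $k\ge0$ be an integer, $\al\in(0,1)$ and $\Lambda,\e_0>0$. There is a constant $C$, depending only on these data and on the vector fields, such that the following holds for every $\e\in[0,\e_0]$ and every smooth solution $w$ of \eqref{operator} in $U$.
\begin{itemize}
\item[(i)] If $\|a_{ij}\|_{k,\al;U}\le\Lambda$, then $\|w\|_{k+2,\al;K}\le C\big(\|f\|_{k,\al;U}+\sup_U|w|\big)$.
\item[(ii)] If $\|a_{ij}\|^h_{k,\al;U}\le\Lambda$, then $\|w\|^h_{k+2,\al;K}\le C\big(\|f\|^h_{k,\al;U}+\sup_U|w|\big)$.
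\end{itemize}
\end{thrm}

The Schauder theorem of Capogna and Citti \cite[Theorem 1.4]{CC} is part (ii), with $U$ a tubular neighborhood of $K$ and with the larger quantity $\|w\|^h_{k+1,\al;U}$ in place of $\sup_U|w|$. Part (i) is the same statement for the full frame. The Gaussian and $L^p$ estimates of \cite{CC} are neither used nor reproved here.

As an application of the construction we also recover \cite[Theorems 1.1 and 1.2]{CC}, first proved by Capogna, Citti and Rea \cite{CCR}. Here $B_\e$ denotes the balls of $d_\e$, $u_B$ is the mean of $u$ on $B$, and $\nabla^\e u=(X_1^\e u,\dots,X_p^\e u)$.

\begin{thrm}\label{geometry}
For every compact $K\subset\Om$ and $\e_0>0$ there are $C,R>0$ such that, for $x\in K$, $0<r<R$, $\e\in[0,\e_0]$ and $u$ of class $C^1$,
$$|B_\e(x,2r)|\le C|B_\e(x,r)|,\qquad
\int_{B_\e(x,r)}|u-u_{B_\e(x,r)}|\le Cr\int_{B_\e(x,2r)}|\nabla^\e u| .$$
\end{thrm}

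We quote two results on PDE, both purely qualitative. One is H\"ormander's hypoellipticity theorem, applied on the model group to an operator that does not involve $\e$. The other, needed only in part (ii), is the classical solvability of the parabolic Dirichlet problem for a fixed $\e>0$.

Several of the ideas have earlier sources. Lifting is due to Rothschild and Stein \cite{RS}, with short proofs by H\"ormander and Melin \cite{HM} and Goodman \cite{Go}; like Goodman, we map the group directly to $\Om$. The expansion in iterated integrals goes back to Chen \cite{Ch}, and Kusuoka and Stroock \cite{KS} used it to compare a H\"ormander system with the free nilpotent model. Proving Schauder estimates through derivatives of a mollification is Trudinger's method \cite{Tr} (see \cite{Ba} for a parabolic version). The reduction to a Liouville theorem is Simon's \cite{Si}, and compactness methods in Carnot groups appear in \cite{BGM}. The contribution of this note is to combine these through the two-sided, high order lifting of Lemma \ref{lifting}.

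\section{Notation and preliminary facts}

From now on we write $W_i=X_i^\e$ and $W_I=X_I^\e$. Constants never depend on $\e$. Norms with no set indicated are taken over $\Om\times\R$, and $|u|_{l,\al}=\sup_t\|u(\cdot,t)\|_{l,\al}$ is the norm which ignores increments in time. We use freely the Leibniz rule and the inequality
\begin{equation}\label{lip}
|u(x)-u(y)|\le d_\e(x,y)\max_i\sup_\Om|W_iu|,\qquad u\in C^1(\Om).
\end{equation}
The $W_i$ are bounded in $C^\infty(\Om)$. In particular $|x-y|\le Cd_\e(x,y)$ on compact sets.

\subsection{The model group}
Put $N=s+k+2$. Consider the algebra of real polynomials in noncommuting variables $e_1,\dots,e_p$, modulo the monomials $e_I$ of length greater than $N$. The $e_i$ generate a Lie algebra $\mathfrak g$, and $G=\exp\mathfrak g$ is the free nilpotent group of step $N$. We write its elements as $g=\sum_{|I|\le N}g_Ie_I$, with $g_\emptyset=1$, and its Haar measure as $dg$. The dilations $\delta_\lambda g=\sum\lambda^{|I|}g_Ie_I$ are automorphisms. We measure size by the smooth function
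$$\rho(g)=\Big(1+\sum_{I\neq\emptyset}g_I^{\,2\cdot N!/|I|}\Big)^{1/(2\cdot N!)}.$$
Let $Z_i(g)=ge_i$ and $R_i(g)=e_ig$ be the left and right invariant vector fields defined by $e_i$. Each $Z_i$ commutes with each $R_j$. On coordinates they delete a letter:
\begin{equation}\label{delete}
Z_ig_{Ij}=\delta_{ij}\,g_I,\qquad R_ig_{jI}=\delta_{ij}\,g_I .
\end{equation}
For $J=(j_1,\dots,j_l)$ set $D_J=R_{j_l}\cdots R_{j_1}$. Then $D_Jg_I=g_{I'}$ if $I=JI'$, and $D_Jg_I=0$ if $I$ does not begin with $J$.

\begin{lemma}\label{controls}
There are indices $q_1,\dots,q_\kappa$ and functions $\theta_j\in C^\infty(G)$ with $|\theta_j|\le C\rho$ such that
$$g=\exp(\theta_1(g)e_{q_1})\cdots\exp(\theta_\kappa(g)e_{q_\kappa})\qquad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
Since the $e_i$ generate $\mathfrak g$, their one-parameter groups generate $G$. So $G$ is covered by the images of countably many maps of the form $\theta\mapsto\prod_j\exp(\theta_je_{q_j})$. By Sard's theorem one of them is a submersion at some point. After appending further factors, we may assume that this point is sent to $1$. A local right inverse gives bounded smooth functions $\theta_j^0$ which represent the elements of a neighborhood of $1$. For a large constant $c$, this neighborhood contains $\delta_{1/(c\rho(g))}g$ for every $g$. Take $\theta_j(g)=c\rho(g)\,\theta^0_j(\delta_{1/(c\rho(g))}g)$.
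\end{proof}

\subsection{A Liouville theorem}
H\"ormander's theorem \cite{Ho} states that if smooth vector fields $V_0,\dots,V_p$ and their commutators span every tangent space, then every distribution solving $V_0u=\sum_{j\ge1}V_j^2u$ is smooth. It applies on $G\times\R$ to
$$\sL_A=\p_\tau-\sum_{i,j=1}^pA_{ij}Z_iZ_j$$
whenever the constant matrix $A$ has positive definite symmetric part. Indeed, we can take for $V_1,\dots,V_p$ a suitable basis of the span of the $Z_i$, and put the antisymmetric part in $V_0$.

\begin{lemma}\label{liouville}
Let $|J|=k+3$, and let $v$ be measurable on $G\times\R$ with $|v(g,\tau)|\le C\rho(g)^{k+2+\al}$. If $\sL_AD_Jv=0$ in the sense of distributions, then $D_Jv=0$.
\end{lemma}

\begin{proof}
Fix bounded open neighborhoods $\cU\Subset\cV$ of $(1,0)$. The functions $u\in L^\infty(\cV)$ with $\sL_AD_Ju=0$ form a Banach space, and $D_Ju$ is smooth for each of them. By the closed graph theorem, $\sup_{\cU}|D_Ju|\le C\|u\|_{L^\infty(\cV)}$. Apply this to $u(g,\tau)=v(\delta_\lambda g,\lambda^2\tau)$. At any given point we obtain $\lambda^{k+3}|D_Jv|\le C\lambda^{k+2+\al}$ for all large $\lambda$. Let $\lambda\to\infty$.
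\end{proof}

\section{Stability of lifting and mollification}

Fix an open set $\Om'\Subset\Om$. In this section $x\in\Om'$, the variable $g$ ranges in an arbitrary bounded subset of $G$, and $r>0$ is small depending on these two sets. We write $O(r^j)$ for a smooth function of $(x,g)$ which, together with each of its derivatives, is bounded by a multiple of $r^j$, uniformly in $\e$. The same notation is used for vector fields with such coefficients.

\subsection{Taylor's formula}
Given $g$, let $\omega:[0,\kappa]\to\R^p$ be the control whose only nonzero component on $(j-1,j)$ is $\omega_{q_j}=\theta_j(g)$. Define
$$\p_\sigma\gamma_\sigma(x)=r\sum_i\omega_i(\sigma)W_i(\gamma_\sigma(x)),\qquad\gamma_0(x)=x,\qquad\Phi(x,g)=\gamma_\kappa(x).$$
Thus $\gamma_\sigma$ is a composition of at most $\kappa$ flows of the $W_i$, and $d_\e(x,\gamma_\sigma(x))\le Cr\rho(g)$. Define the Taylor remainder
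$$T_lu(x,g)=u(\Phi(x,g))-\sum_{|I|\le l}r^{|I|}g_I\,W_Iu(x).$$
For $|I|=l$ put $\omega_I(\sigma)=\omega_{i_1}(\sigma_1)\cdots\omega_{i_l}(\sigma_l)$ on the simplex $\Delta_l=\{0<\sigma_1<\dots<\sigma_l<\kappa\}$.

\begin{lemma}
Suppose that the $W_Iu$ with $|I|\le l$ are continuous. If $1\le l\le N+1$, then
\begin{equation}\label{taylor}
T_{l-1}u(x,g)=r^l\sum_{|I|=l}\int_{\Delta_l}W_Iu(\gamma_{\sigma_1}(x))\,\omega_I(\sigma)\,d\sigma .
\end{equation}
If $0\le l\le N$, then, with $C$ independent of $g$,
\begin{equation}\label{remainder}
|T_lu(x,g)|\le C(r\rho(g))^l\max_{|I|=l}\ \sup_{d_\e(x,y)\le Cr\rho(g)}|W_Iu(y)-W_Iu(x)| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{controls}, the solution of $\dot h=h\sum\omega_ie_i$, $h(0)=1$, ends at $g$. Solving by iteration gives $g_I=\int_{\Delta_{|I|}}\omega_I$. Now \eqref{taylor} follows by applying the fundamental theorem of calculus $l$ times along $\gamma$. Subtracting $r^l\sum_{|I|=l}g_IW_Iu(x)$ gives \eqref{remainder}, which is trivial for $l=0$.
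\end{proof}

\subsection{A two-sided lifting}
Derivatives of $u$ lift to left invariant fields, and derivatives in the base point $x$ lift to right invariant fields.

\begin{lemma}\label{lifting}
There are vector fields $E_i,E_i'=O(r^{k+3})$, acting in $g$ and depending on $x$, such that for all $u\in C^1(\Om)$
\begin{align}
r\,(W_iu)\circ\Phi&=(Z_i+E_i)(u\circ\Phi),\label{left}\\
r\,W_i(u\circ\Phi)&=(R_i+E'_i)(u\circ\Phi).\label{right}
\end{align}
\end{lemma}

\begin{proof}
For $u$ in a bounded subset of $C^\infty(\Om)$, formula \eqref{taylor} gives
$$u\circ\Phi=\sum_{|I|\le N}r^{|I|}g_IW_Iu(x)+O(r^{N+1}).$$
Differentiate this using \eqref{delete}, and compare with the same expansion for $W_iu$. We obtain
\begin{equation}\label{approx}
\begin{aligned}
Z_i(u\circ\Phi)&=r(W_iu)\circ\Phi+O(r^{N+1}),\\
R_i(u\circ\Phi)&=rW_i(u\circ\Phi)+O(r^{N+1}).
\end{aligned}
\end{equation}
By the chain rule it suffices to prove \eqref{left} and \eqref{right} for the coordinate functions of $\R^n$. So we only have to write a given $\R^n$-valued error $b=O(r^{N+1})$ as $E\Phi$, with $E=O(r^{k+3})$.

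Let $\hat Y_j$ be the commutator formed from $Z_1,\dots,Z_m$ in the same way as $Y_j$ is formed from $X_1,\dots,X_m$. Iterating the first line of \eqref{approx},
$$r^{-d(j)}\hat Y_j\Phi=Y_j(\Phi)+O(r^{N+1-s})=Y_j(x)+O(r).$$
Let $P$ be the $n\times p$ matrix with these columns. The $Y_j(x)$ span $\R^n$ and do not depend on $\e$, so $P^T(PP^T)^{-1}=O(1)$. Put $c=P^T(PP^T)^{-1}b$ and $E=\sum_jc_jr^{-d(j)}\hat Y_j$. Then $E\Phi=b$ and $E=O(r^{N+1-s})=O(r^{k+3})$.
\end{proof}

\subsection{The mollifier}
Choose $\phi\in C_c^\infty(G)$ with $\int\phi\,dg=1$ and $\int g_I\phi\,dg=0$ for $I\neq\emptyset$. This is possible because every linear functional on the finite dimensional span of the $g_I$, in particular evaluation at $1$, is represented by a test function. For continuous $u$ supported in a fixed compact subset of $\Om'$, and $0<r\le r_0$, set
$$S_ru(x)=\int_Gu(\Phi(x,g))\,\phi(g)\,dg .$$
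Here $r_0\le1$ is small and independent of $\e$. The function $S_ru$ vanishes near $\p\Om'$, and we extend it by zero. On functions of $(x,t)$, the operators $S_r$ and $T_l$ act for each fixed $t$.

\begin{lemma}\label{mollifier}
The function $S_ru$ is smooth in $x$. For every word $J$,
\begin{equation}\label{crude}
|W_JS_ru|\le C_Jr^{-|J|}\sup|u| .
\end{equation}
There are functions $\psi_J=O(r^{k+3})$, vanishing for $g\notin\supp\phi$, such that if $0\le l\le k+2$ and $|u|_{l,\al}<\infty$, then
\begin{gather}
r^{|J|}\big(W_JS_ru-\one_{|J|\le l}W_Ju\big)=\int T_lu\;D_J^*\phi\,dg+\int(u\circ\Phi)\,\psi_J\,dg,\label{identity}\\
\big|W_JS_ru-\one_{|J|\le l}W_Ju\big|\le C_Jr^{l+\al-|J|}\,|u|_{l,\al}.\label{sharp}
\end{gather}
\end{lemma}

\begin{proof}
Let $u$ be smooth and $\psi(x,g)$ compactly supported in $g$. By \eqref{right} and an integration by parts,
$$rW_i\int(u\circ\Phi)\,\psi\,dg=\int(u\circ\Phi)\,\big[(R_i+E_i')^*\psi+rW_i\psi\big]\,dg .$$
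By induction, $r^{|J|}W_JS_ru=\int(u\circ\Phi)(D_J^*\phi+\psi_J)\,dg$ with $\psi_J=O(r^{k+3})$. This formula extends to continuous $u$ by uniform approximation. It gives \eqref{crude}, and smoothness follows because the $Y_j$ span. Since $\int g_ID_J^*\phi=\int\phi\,D_Jg_I=\delta_{IJ}$, it also gives \eqref{identity}. Finally \eqref{sharp} follows from \eqref{identity} and \eqref{remainder}.
\end{proof}

\section{Stability of the Schauder estimates}

Call $w$ {\it regular} if all the derivatives $\p_x^\beta w$ and $\p_x^\beta\p_tw$ exist and are continuous. We prove Theorem \ref{main} for regular solutions.

Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Replace $a=(a_{ij})$ by $\chi a+(1-\chi)\Id$, replace $f$ by $\chi f$, and enlarge $\Lambda$. Then shrink $U$ so that $\chi=1$ on it. Now $a$ and $f$ are defined on $\Om\times\R$, the hypotheses hold there, and $a-\Id$ and $f$ are supported in a fixed compact set. We choose $\Om'$ so that $\Om'\times\R$ contains this set.

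\subsection{Functions with compact support}
Assume $\|a_{ij}\|_{k,\al}\le\Lambda$. Let $w$ be regular and compactly supported in $U$, with $\|Lw\|_{k,\al}<\infty$. Put
$$H=\max_{|I|=k+2}\ \sup_{t,\;x\ne y}\frac{|W_Iw(x,t)-W_Iw(y,t)|}{d_\e(x,y)^\al},
\qquad F=\|Lw\|_{k,\al}+\max_{|I|\le k+2}\sup|W_Iw| .$$
Both are finite. By \eqref{lip} and the definition of $L$,
\begin{equation}\label{apriori}
|w|_{k+1,\al}\le CF,\qquad |w|_{k+2,\al}+|\p_tw|_{k,\al}\le C(H+F).
\end{equation}
Hence \eqref{sharp} gives $r^{1-\al}|W_JS_rw|\le C(H+F)$ for $|J|=k+3$. The heart of the proof is that the coefficient of $H$ can be made small.

\begin{lemma}\label{key}
For every $\eta>0$ there is $C_\eta$, independent of $\e$, $a$ and $w$, such that
$$r^{1-\al}|W_JS_rw|\le\eta H+C_\eta F\qquad\text{for }|J|=k+3,\quad 0<r\le r_0 .$$
\end{lemma}

\begin{proof}
Otherwise, for some $\eta$ and $J$ and every integer $\nu$, there are $\e,a,w,r$ and a point $(x_\nu,t_\nu)$ at which the left side exceeds $\eta H+\nu F$. We omit the index $\nu$ from $\e,a,w,r$. The left side is at most $C(H+F)$, so for large $\nu$ we may normalize $H=1$, and then $F\to0$. By \eqref{crude} we have $\eta\le Cr^{-k-2-\al}F$, so $r\to0$. Passing to a subsequence, $A_\nu:=a(x_\nu,t_\nu)$ converges to a matrix $A$ with positive definite symmetric part.

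Consider the following functions of $(g,\tau)$, in which the right sides are evaluated at $x=x_\nu$ and $t=t_\nu+r^2\tau$:
$$w_\nu=r^{-k-2-\al}\,w\circ\Phi,\qquad v_\nu=r^{-k-2-\al}\,T_{k+2}w .$$
Their domains exhaust $G\times\R$. Since $D_Jg_I=0$ for $|I|\le k+2$, we have $D_Jv_\nu=D_Jw_\nu$. By \eqref{remainder}, $|v_\nu|\le C\rho^{k+2+\al}$. So a subsequence of $v_\nu$ converges weakly-$*$ in $L^\infty_{loc}$ to a function $v$ with the same bound.

{\it Step 1: $D_Jv=0$.} Freeze the coefficients, setting
$$f_\nu=\p_tw-\sum(A_\nu)_{ij}W_iW_jw=Lw+\sum(a-A_\nu)_{ij}W_iW_jw .$$
Let $|I|=k$. By the Leibniz rule and \eqref{apriori}, $W_If_\nu$ is the sum of $\sum(a-A_\nu)_{ij}W_IW_iW_jw$ and a function whose norm $|\cdot|_{0,\al}$ is at most $CF$. The first term is bounded by $CF\tilde d_\e(\cdot,(x_\nu,t_\nu))^\al$. Hence \eqref{remainder} gives, at $x=x_\nu$ and $t=t_\nu+r^2\tau$,
\begin{equation}\label{rhs}
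r^{-k-\al}|T_kf_\nu|\le CF\,\big(\rho(g)+|\tau|^{1/2}\big)^{k+\al}\longrightarrow0\quad\text{locally uniformly.}
\end{equation}
On the other hand, by \eqref{left},
$$\p_\tau w_\nu-\sum(A_\nu)_{ij}(Z_i+E_i)(Z_j+E_j)w_\nu=r^{-k-\al}f_\nu\circ\Phi .$$
The terms containing some $E_i$ tend to zero as distributions: we move the derivatives onto the test function, and use $E_i=O(r^{k+3})$ and $|w_\nu|\le r^{-k-2-\al}F$. Now apply $D_J$, which commutes with $\sL_{A_\nu}$ and annihilates $f_\nu\circ\Phi-T_kf_\nu$. By \eqref{rhs},
$$\sL_{A_\nu}D_Jv_\nu=D_J\sL_{A_\nu}w_\nu=D_J\big(r^{-k-\al}T_kf_\nu\big)+o(1)\longrightarrow0$$
as distributions. Thus $\sL_AD_Jv=0$, and Lemma \ref{liouville} gives $D_Jv=0$.

{\it Step 2: the contradiction.} Let $h_\nu(\tau)=r^{1-\al}W_JS_rw(x_\nu,t_\nu+r^2\tau)$, so that $|h_\nu(0)|>\eta$. By \eqref{identity},
$$\Big|h_\nu(\tau)-\int v_\nu(g,\tau)\,D_J^*\phi(g)\,dg\Big|\le Cr^{1-\al}F .$$
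By Step 1, $h_\nu\to0$ as distributions on $\R$. By \eqref{sharp} with $l=k$ and \eqref{apriori}, we have $|h_\nu'|=r^{3-\al}|W_JS_r\p_tw|\le C$. Therefore $h_\nu(0)\to0$, a contradiction.
\end{proof}

\begin{prop}\label{compact}
For $w$ as above and $0<r\le r_0$,
\begin{align}
\|w\|_{k+2,\al}&\le C\big(\|Lw\|_{k,\al}+\sup|w|\big),\label{top}\\
\|w\|_{k+1,\al}&\le C\big(r^{1-\al}\|Lw\|_{k,\al}+r^{-k-2}\sup|w|\big).\label{lower}
\end{align}
\end{prop}

\begin{proof}
Let $|I|=k+2$, $0<d=d_\e(x,y)\le r_0$ and $0<\lambda<1$. Compare $W_Iw$ with $W_IS_{\lambda d}w$ by \eqref{sharp}, and estimate the increment of the latter by \eqref{lip} and Lemma \ref{key}. This gives
$$d^{-\al}|W_Iw(x,t)-W_Iw(y,t)|\le C\lambda^\al(H+F)+\lambda^{\al-1}(\eta H+C_\eta F).$$
For $d>r_0$ the left side is at most $CF$. Choosing first $\lambda$ and then $\eta$ small, we obtain $H\le CF$.

Now let $|I|\le k+2$. Put $\beta=\al$ if $|I|=k+2$, and $\beta=1$ otherwise. By \eqref{sharp} and \eqref{apriori},
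$$|W_Iw-W_IS_rw|\le Cr^\beta F,\qquad|\p_tW_IS_rw|\le Cr^{\beta-2}F .$$
The choice $r=|t-t'|^{1/2}$ bounds the increments of $W_Iw$ over times $|t-t'|\le r_0^2$, and $|W_Iw|\le F$ bounds the others. Together with the spatial estimates and \eqref{crude}, we get
\begin{equation}\label{two}
\begin{gathered}
|W_Iw(z)-W_Iw(z')|\le CF\,\tilde d_\e(z,z')^\beta,\\
\sup|W_Iw|\le Cr^\beta F+Cr^{-|I|}\sup|w| .
\end{gathered}
\end{equation}
The second line, with $r$ small and fixed, gives $F\le C(\|Lw\|_{k,\al}+\sup|w|)$. The first line then gives \eqref{top}. If $|I|\le k+1$, we separate the cases $\tilde d_\e\le r$ and $\tilde d_\e>r$ to find
$$\|W_Iw\|_\al\le Cr^{1-\al}F+3r^{-\al}\sup|W_Iw|,$$
and \eqref{lower} follows from the second line of \eqref{two}.
\end{proof}

\subsection{The full norms}
It remains to localize, which we do by a standard iteration (see \cite{Kr}).

\begin{proof}[Proof of Theorem \ref{main}(i)]
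Normalize $\|f\|_{k,\al;U}+\sup_U|w|\le1$, and let $b=2^{k+3}$. Choose $\zeta_j\in C_c^\infty(U)$, $j\ge0$, with values in $[0,1]$, such that $\zeta_0=1$ near $K$, $\zeta_{j+1}=1$ near $\supp\zeta_j$, and the Euclidean derivatives of $\zeta_j$ up to order $k+3$ are at most $Cb^j$. Put $M_j=\|\zeta_jw\|_{k+1,\al}$. On the right side of
$$L(\zeta_jw)=\zeta_jf+wL\zeta_j-\sum_{i,l}(a_{il}+a_{li})\,W_i\zeta_j\,W_lw$$
we may replace $w$ by $\zeta_{j+1}w$. Hence
\begin{equation}\label{cutoff}
\|L(\zeta_jw)\|_{k,\al}\le Cb^j(1+M_{j+1}).
\end{equation}
Let $\mu=b^{(k+2)/(1-\al)}$. Apply \eqref{lower} to $\zeta_jw$ with $r=c\,b^{-j/(1-\al)}$. If the constant $c$ is small enough, we get
$$M_j\le(2\mu)^{-1}M_{j+1}+C\mu^j .$$
Since $w$ is regular near $\overline U$, the sequence $b^{-j}M_j$ is bounded, and so $(2\mu)^{-j}M_{j+1}\to0$. Iteration therefore gives $M_1\le C$. Now apply \eqref{top} and \eqref{cutoff} to $\zeta_0w$.
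\end{proof}

\subsection{The horizontal norms}
If $k=0$ or $\e=0$, part (ii) is contained in part (i). So let $k\ge1$, $\e>0$ and $\|a_{ij}\|^h_{k,\al}\le\Lambda$. We split the data at scale $\e$ into a part controlled in the full norm and a part of size $\e^k$. The latter is measured by
$$\langle u\rangle_V=\sum_{|I|\le k}\e^{|I|}\|X_Iu\|_{\al;V}.$$
Each $[X_i,Y_j]$ is a combination, with smooth coefficients, of the $Y_l$ with $d(l)\le d(j)+1$. Consequently
\begin{equation}\label{bracket}
[\e X_i,W_j]=\sum_lc_{ij}^lW_l,\qquad\text{with $c_{ij}^l$ bounded in $C^\infty(\Om)$ uniformly in $\e$.}
\end{equation}

\begin{lemma}\label{weighted}
If $u$ is regular in an open set $V\subset U$ and $K'\subset V$ is compact, then
$$\sum_{|I|\le k}\e^{|I|}\|X_Iu\|_{2,\al;K'}\le C\big(\langle Lu\rangle_V+\sup_V|u|\big).$$
\end{lemma}

\begin{proof}
Put $u_I=\e^{|I|}X_Iu$. By \eqref{bracket} and the Leibniz rule, $Lu_I-\e^{|I|}X_ILu$ is a sum of terms $b\,W_Ju_{I'}$ with $|J|\le2$, $|I'|<|I|$ and $\|b\|_{\al;V}\le C$. Also $|u_{iI'}|\le\e_0|X_iu_{I'}|$. So we can apply the case $k=0$ of Theorem \ref{main}(i) to the $u_I$, by induction on $|I|$, on $k+1$ nested neighborhoods of $K'$.
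\end{proof}

Let $S_r^0$ be the mollifier built from the frame with $\e=0$, which involves only the flows of $X_1,\dots,X_m$. For a constant $0<c\le\min\{1,r_0/\e_0\}$ put
$$r=c\e,\qquad u^\sharp=S^0_ru,\qquad u^\flat=u-u^\sharp .$$
H\"older norms still refer to $\tilde d_\e$.

\begin{lemma}\label{splitting}
Let $u$ be supported in $\supp\chi$, with $\|u\|^h_{k,\al}\le1$. Then all $x$-derivatives of $u^\sharp$ are H\"older continuous, and
$$\sup|u^\flat|\le C(c\e)^k,\qquad\langle u^\flat\rangle\le C\e^k,\qquad\|u^\sharp\|_{k,\al}\le C_c ,$$
where only the last constant depends on $c$.
\end{lemma}

\begin{proof}
Let $\Psi_\sigma$ be the flow of $\e X_i$. By \eqref{bracket}, the vectors $\xi_j(\sigma)=d\Psi_\sigma(x)^{-1}W_j(\Psi_\sigma x)$ solve the linear system $\xi_j'=\sum_lc^l_{ij}(\Psi_\sigma x)\,\xi_l$. So for bounded $\sigma$, and within a compact subset of $\Om$, the vector $d\Psi_\sigma(x)W_j(x)$ is a combination of the $W_l(\Psi_\sigma x)$ with bounded coefficients. Thus $\Psi_\sigma$ increases small $d_\e$-distances by at most a constant factor.

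Since $r\le\e$, each map $\gamma_\sigma$ entering $S_r^0$ is a composition of at most $\kappa$ such flows. Composition with $\gamma_\sigma$ is therefore uniformly bounded for the norm $\|\cdot\|_\al$. Taking this norm under the integrals in \eqref{taylor}, with $l=k$, and in \eqref{identity}, with $l=k-1$, we obtain for every horizontal word $J$
\begin{equation}\label{holder}
\|X_Ju^\sharp-\one_{|J|<k}X_Ju\|_\al\le C_Jr^{k-|J|}.
\end{equation}
This gives the H\"older continuity and the first two estimates. For the third, let $|I|\le k$. Expanding the commutators, we write $W_I$ as a fixed linear combination of operators $\e^{|J|-|I|}X_J$ with $|J|\ge|I|$. By \eqref{holder},
$$\e^{|J|-|I|}\|X_Ju^\sharp\|_\al\le C+C_c\,\e^{k-|I|}\le C_c .\qedhere$$
\end{proof}

We now use the following classical fact \cite[Chapter 3, \S\S4--5]{Fr}. Consider a uniformly parabolic linear equation in a cylinder $V=B\times(t_1,t_2)$, where $B$ is a Euclidean ball. Suppose that the coefficients and the right side are H\"older continuous on $\overline V$, together with all their $x$-derivatives. Then for any continuous data on the parabolic boundary there is a solution which is continuous on $\overline V$ and regular in $V$.

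\begin{proof}[Proof of Theorem \ref{main}(ii)]
Normalize $\|f\|^h_{k,\al}+\sup_U|w|\le1$. By a finite covering, we may assume that $K$ lies in a cylinder $V\Subset U$ as above. Split $f$ and $a-\Id$ by Lemma \ref{splitting}, and write $a=a^\sharp+a^\flat$ with $a^\flat=(a-\Id)^\flat$. Fix $c$ so small that $\sum a^\sharp_{ij}\xi_i\xi_j\ge(2\Lambda)^{-1}|\xi|^2$.

Since $\e>0$, the operator $L^\sharp$ with coefficients $a^\sharp$ is uniformly parabolic in $V$. Let $w^\sharp$ solve $L^\sharp w^\sharp=f^\sharp$ in $V$, with $w^\sharp=w$ on the parabolic boundary. Then $w^\flat=w-w^\sharp$ satisfies both
\begin{equation}\label{flat}
L^\sharp w^\flat=f^\flat+\sum a^\flat_{ij}W_iW_jw
\qquad\text{and}\qquad
Lw^\flat=f^\flat+\sum a^\flat_{ij}W_iW_jw^\sharp .
\end{equation}
Part (i) with $k=0$ bounds $W_iW_jw$ on $\overline V$. The first equation and the maximum principle then give
$$\sup_V|w^\flat|\le(t_2-t_1)\sup_V|L^\sharp w^\flat|\le C\e^k .$$
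In particular $|w^\sharp|\le C$. Fix an open set $V'$ with $K\subset V'\Subset V$. Part (i), applied to $L^\sharp$, gives $\|w^\sharp\|_{k+2,\al;V'}\le C$. The second equation in \eqref{flat} now shows that $\langle Lw^\flat\rangle_{V'}\le C\e^k$. By Lemma \ref{weighted},
$$\|X_Iw^\flat\|_{2,\al;K}\le C\e^{k-|I|}\le C\qquad\text{for }|I|\le k .$$
Adding the estimates for $w^\sharp$ and $w^\flat$, we conclude that $\|w\|^h_{k+2,\al;K}\le C$.
\end{proof}

\begin{rmrk}
Of the commutators $Y_j$ we used only that they include the $X_i$, that they span, and, in part (ii), that \eqref{bracket} holds. So the proof also covers an adapted basis $Y_1,\dots,Y_n$ of an equiregular structure.
\end{rmrk}

\section{Application: doubling and Poincar\'e inequalities uniform in $\e$}

This section uses only the map $\Phi$ and \eqref{right}, with $k=0$. Points range in a compact neighborhood of $K$ inside $\Om'$, and $r$ is small. Fix a nonempty bounded open set $\cU\subset G$, and $c_0$ such that $d_\e(x,\Phi(x,g))<c_0r$ for $g\in\cU$. For bounded $g$, the maps $\gamma_\sigma$, and in particular $\Phi(\cdot,g)$, are diffeomorphisms onto their images with Jacobians in $[1/2,2]$.

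Averaging along such a family of paths is a familiar route to the Poincar\'e inequality; see Jerison \cite{Je} and Lanconelli and Morbidelli \cite{LM}. The next lemma takes the place of the ball-box theorem.

\begin{lemma}\label{transport}
For every $M>0$ there is a bounded open set $\cV\subset G$ such that, for small $r$, for $d_\e(y,z)<Mr$ and for every Borel function $h\ge0$,
$$\int_{\cU}h(\Phi(z,g))\,dg\le2\int_{\cV}h(\Phi(y,g))\,dg .$$
\end{lemma}

\begin{proof}
Join $z$ to $y$ by a curve $x(\sigma)$, $0\le\sigma\le1$, with $\dot x=r\sum\beta_iW_i(x)$ and $\sum|\beta_i|\le M$. Let $\Theta_\sigma$ be the flow on $G$ of the time dependent field $-\sum\beta_i(\sigma)(R_i+E_i')$, with $E_i'$ evaluated at $x(\sigma)$. By \eqref{right}, $\Phi(x(\sigma),\Theta_\sigma g)$ is constant, so $\Phi(z,g)=\Phi(y,\Theta_1g)$. Without the terms $E_i'=O(r^3)$, the flow would consist of left translations by elements of a bounded set. So for small $r$ the map $\Theta_1$ is defined on $\cU$, sends it into a fixed bounded set $\cV$, and has Jacobian at least $1/2$. Change variables.
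\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}]
Apply the lemma with $M=2c_0$, $z=x$, and $h$ the indicator of $B_\e(x,c_0r)$. The left side equals $|\cU|$. Integrating over $y\in B_\e(x,2c_0r)$ gives
$$|\cU|\,|B_\e(x,2c_0r)|\le4|\cV|\,|B_\e(x,c_0r)| ,$$
which is the doubling property.

Next let $B=B_\e(x,r)$ and $B'=B_\e(x,(1+c_0)r)$. Reversing the flows shows that $B\subset\Phi(B',g)$ for $g\in\cU$. By the lemma with $M=2+c_0$, for every $y\in B$,
$$|\cU|\int_Bh\le2\int_{B'}\int_{\cU}h(\Phi(z,g))\,dg\,dz\le4|B'|\int_{\cV}h(\Phi(y,g))\,dg .$$
Take $h=|u-u(y)|\one_B$, so that $h(\Phi(y,g))\le Cr\int_0^\kappa|\nabla^\e u|(\gamma_\sigma(y))\,d\sigma$. Integrate over $y\in B$, change variables by $\gamma_\sigma$, and use $|B'|\le C|B|$. For some constant $\lambda\ge1$ we obtain
\begin{equation}\label{weak}
\int_B|u-u_B|\le Cr\int_{B_\e(x,\lambda r)}|\nabla^\e u| .
\end{equation}

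To replace $\lambda$ by $2$, put $r'=r/(3\lambda)$ and take a maximal $r'$-separated set $\{x_j\}$ in $B$. The balls $B_j=B_\e(x_j,r')$ cover $B$. By doubling, their number is bounded and their measures are comparable to $|B|$. If $B_i$ meets $B_j$, both lie in $B_\e(x_j,3r')$, and $B_\e(x_j,3\lambda r')\subset B_\e(x,2r)$. So \eqref{weak} gives
$$\int_{B_j}|u-u_{B_j}|+|B|\,|u_{B_i}-u_{B_j}|\le Cr\int_{B_\e(x,2r)}|\nabla^\e u| .$$
Since $B$ is connected, every $B_j$ is joined to $B_1$ by a chain of intersecting balls of the cover. Summing along these chains bounds $\int_B|u-u_{B_1}|$, and hence $\int_B|u-u_B|$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. Baker, \emph{A proof of the parabolic Schauder estimates using Trudinger's method and the mean value property of the heat equation}, arXiv:1204.0882.

\bibitem{BGM} A. Banerjee, N. Garofalo and I. Munive, \emph{Compactness methods for $\Gamma^{1,\alpha}$ boundary Schauder estimates in Carnot groups}, arXiv:1804.06697.

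\bibitem{BB} M. Bramanti and L. Brandolini, \emph{Schauder estimates for parabolic nondivergence operators of H\"ormander type}, J. Differential Equations 234 (2007), 177--245.

\bibitem{CC} L. Capogna and G. Citti, \emph{Regularity for subelliptic PDE through uniform estimates in multi-scale geometries}, Bull. Math. Sci. 6 (2016), 173--230. Theorem numbers refer to arXiv:1504.04762.

\bibitem{CCM} L. Capogna, G. Citti and M. Manfredini, \emph{Uniform Gaussian bounds for subelliptic heat kernels and an application to the total variation flow of graphs over Carnot groups}, Anal. Geom. Metr. Spaces 1 (2013), 255--275.

\bibitem{CCR} L. Capogna, G. Citti and G. Rea, \emph{A subelliptic analogue of Aronson--Serrin's Harnack inequality}, Math. Ann. 357 (2013), 1175--1198.

\bibitem{Ch} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957), 163--178.

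\bibitem{CM} G. Citti and M. Manfredini, \emph{Uniform estimates of the fundamental solution for a family of hypoelliptic operators}, Potential Anal. 25 (2006), 147--164.

\bibitem{Fa} M. Faini, \emph{Global Schauder estimates for nondivergence stationary operators modeled on homogeneous H\"ormander vector fields}, arXiv:2602.23919.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{Go} R. Goodman, \emph{Lifting vector fields to nilpotent Lie groups}, J. Math. Pures Appl. 57 (1978), 77--85.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{HM} L. H\"ormander and A. Melin, \emph{Free systems of vector fields}, Ark. Mat. 16 (1978), 83--88.

\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

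\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, Amer. Math. Soc., 1996.

\bibitem{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

\bibitem{LM} E. Lanconelli and D. Morbidelli, \emph{On the Poincar\'e inequality for vector fields}, Ark. Mat. 38 (2000), 327--342.

\bibitem{Ma} M. Manfredini, \emph{Uniform Schauder estimates for regularized hypoelliptic equations}, Ann. Mat. Pura Appl. 188 (2009), 417--428.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

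\bibitem{St} B. Street, \emph{Maximal Subellipticity}, De Gruyter, 2023.

\bibitem{Tr} N. S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 52--59.

\end{thebibliography}

\end{document}
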